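\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\THM}{\mathbb{T}_HM}
\newcommand{\kg}{\mathbbm{k}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The groupoidal Wodzicki residue by counting scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couchet and Yuncken defined a residue for pseudodifferential operators of critical order on a filtered manifold by evaluating a cocycle on the tangent groupoid. They proved that it vanishes on commutators and agrees with the residues of Wodzicki, Ponge and Dave--Haller. We give a short proof of these results. The kernel of the operator is a telescoping sum of smooth bumps, one at each scale, whose heights tend to the value of the cocycle. Counting the bumps shows that the residue is the coefficient of a logarithmic divergence. No kernel expansions, homogeneous distributions or holomorphic families are needed.
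\end{abstract}

\section{Introduction.}

The noncommutative residue of Wodzicki \cite{W} and Guillemin \cite{G} is a trace on classical pseudodifferential operators which is given by a local formula. Throughout, $M$ is a manifold of dimension $d$, orders are integers, and operators are scalar and properly supported.

\begin{definition}[\cite{W}]
Let $P$ be a classical pseudodifferential operator with symbol $a\sim\sum_k a_{m-k}$ in some chart. Its Wodzicki density at $x$ is
\begin{equation}\label{wodzicki}
\Res^W_x(P)=\frac1{(2\pi)^d}\Big(\int_{\mathbb S^{d-1}}a_{-d}(x,\xi)\,d\sigma(\xi)\Big)\,dx .
\end{equation}
\end{definition}

Ponge \cite{P} extended this to Heisenberg manifolds, and Dave and Haller \cite{DH} to closed filtered manifolds. Couchet and Yuncken \cite{CY} then found a coordinate-free description in the critical order. The purpose of this article is to give an elementary proof of their theorems.

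We first recall the calculus of van Erp and Yuncken \cite{vEY}, which grew out of work of Debord and Skandalis \cite{DS}. Let $M$ be filtered by subbundles $H^1\le H^2\le\dots\le TM$. Its osculating groups $\mathcal T_HM_x$ are graded nilpotent groups, with dilations $\delta_s$ of determinant $s^{d_H}$; the integer $d_H$ is the homogeneous dimension. For the trivial filtration $H^1=TM$, we have $\mathcal T_HM=TM$, $\delta_sv=sv$ and $d_H=d$. The tangent groupoid
\[
\THM=(M\times M\times\R^*)\sqcup(\mathcal T_HM\times\{0\})
\]
has range map $r(x,y,t)=(x,t)$, $r(x,v,0)=(x,0)$, and carries the Debord--Skandalis action
\[
\alpha_s(x,y,t)=(x,y,t/s),\qquad \alpha_s(x,v,0)=(x,\delta_sv,0),\qquad s>0.
\]
An $r$-fibered distribution is a continuous $C^\infty(M\times\R)$-linear map $\kg:C^\infty(\THM)\to C^\infty(M\times\R)$. If it is properly supported, it is called essentially homogeneous of order $m$ when, for each $s>0$, the cocycle $s^{-m}\alpha_{s*}\kg-\kg$ is a properly supported smooth density along the $r$-fibers. The operator $P$ with kernel $\kg|_{t=1}$ then belongs to $\Psi^m_H(M)$, and we call $\kg$ an extension of $P$ of order $m$. Multiplying $\kg$ by $t$ shows that $\Psi_H^m(M)\subset\Psi_H^{m+1}(M)$. For the trivial filtration one obtains exactly the classical operators \cite[Theorem 2]{vEY}.

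\begin{definition}[\cite{CY}]\label{def}
Let $P\in\Psi^m_H(M)$ with $m\le -d_H$. Choose an extension $\kg$ of $P$ of order $-d_H$ and a positive number $s\ne1$. The groupoidal residue of $P$ at $x$ is
\begin{equation}\label{res}
\Res_x(P)=\frac1{\log s}\Big(s^{d_H}\alpha_{s*}\kg-\kg\Big)\Big|_{(x,0,0)} .
\end{equation}
\end{definition}

This is a density on the graded vector space $\mathcal T_HM_x$, or equivalently on $T_xM$. Fix a smooth positive density $\mu$ on $M$. Our key step is the following lemma. In it, $v$ denotes the exponential coordinates of $y$ centered at $x$, and $|\cdot|$ is a homogeneous quasi-norm; both are recalled in Section \ref{basic}.

\begin{lemma}\label{key}
Fix $\kg$, $s$ and $x$, and write the right-hand side of \eqref{res} as $c\,\mu_x$. Near $x$, the distribution $\varphi\mapsto P\varphi(x)$ has the form $K\mu$, where $K$ is an integrable function and
\begin{equation}\label{log}
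K(y)=c\log\frac1{|v|}+O(1).
\end{equation}
In particular, $\Res_x(P)$ depends neither on $\kg$ nor on $s$.
\end{lemma}

The reason is that $K$ is a sum of bumps of widths $s^{-1},s^{-2},\dots$, with heights tending to $c\log s$, and about $\log(1/|v|)/\log s$ of them reach the point $y$. We recover the results of \cite{CY} as follows.
\begin{enumerate}
\item The residue vanishes on commutators of operators whose orders add up to at most $-d_H$ (Theorem \ref{trace}).
\item For the trivial filtration, $\Res_x=\Res_x^W$ (Theorem \ref{main}). This is the main theorem. Its whole proof consists of a telescoping sum, the count just described, and one test against a mollifier.
\item The same test gives Ponge's density on Heisenberg manifolds (Theorem \ref{ponge}). The same count, applied to a heat trace, gives the Dave--Haller residue (Theorem \ref{dh}).
\end{enumerate}

Let us compare this with earlier work. The proof of the main theorem in \cite{CY} uses Seeley's expansion of kernels, the Fourier transforms of $\log|y|$ and of homogeneous functions of degree $0$, and three results of \cite{vEY}: smoothness of the cocycle in $s$, uniqueness of the cosymbol, and continuity of kernels of low order. Mohsen \cite{Mo} proves a more general formula, valid in all orders. He classifies cocycles on the unit space, lifts holomorphic families to the groupoid, and invokes the description of the Wodzicki density as a residue of the Kontsevich--Vishik density. McDonald \cite{McD} works with the infinitesimal cocycle and the Debord--Skandalis characterization of polyhomogeneous functions. He records a symbol-level form of \eqref{res} and proves Connes' trace theorem on filtered manifolds. Our proof of the main theorem uses none of these tools. From the groupoid calculus it takes only the definitions and one chart.

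Several of our ingredients are borrowed. The series \eqref{sum} is a discrete version of the integral representation of \cite{DS}, which also figures in \cite{McD}, and Mohsen sums a series of the same kind on the unit space in \cite{Mo}. The link between the residue and the logarithmic singularity of the kernel is classical, see \cite{CM,P}; we reprove what we need in Lemma \ref{symbol}. So is the link with the logarithmic term of the heat trace \cite{GS}. The proof of Theorem \ref{trace} is that of \cite{CY}, condensed. Our contribution is to derive the logarithm directly from \eqref{res} by counting, and to obtain all three comparisons in this way.

\section{Basic properties of the groupoidal residue.}\label{basic}

A graded basis identifies $\mathcal T_HM_x$ with $\R^d$, so that $\delta_tv=(t^{w_1}v_1,\dots,t^{w_d}v_d)$ with integers $w_i\ge1$ of sum $d_H$. A homogeneous quasi-norm is a continuous function $|\cdot|$, smooth and positive away from $0$, with $|\delta_tv|=t|v|$ for $t>0$. Any two are comparable. Near $0$ the Euclidean norm satisfies $\|v\|=O(|v|)$, so $\log|v|$ is locally integrable. For the trivial filtration we take $|v|=\|v\|$.

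The smooth structure of $\THM$ is given as follows, see \cite[Theorem 16]{vEY0} and \cite[\S3.2]{vEY}. There are diffeomorphisms $e_x$ from a neighborhood of $0$ in $\mathcal T_HM_x$ onto a neighborhood of $x=e_x(0)$, depending smoothly on $x$. The derivative of $e_x$ at $0$ is, up to sign, a splitting of the filtration; in particular it maps the part of degree $\le i$ onto $H^i_x$. The map
\begin{equation}\label{chart}
(x,v,t)\mapsto(x,e_x(\delta_tv),t)\quad(t\neq0),\qquad (x,v,0)\mapsto(x,v,0),
\end{equation}
defined whenever $\delta_tv$ is in the domain of $e_x$, is a diffeomorphism onto an open subset of $\THM$. We call $v=e_x^{-1}(y)$ the exponential coordinates of $y$.

If $e_x^*\mu=J_x(v)\,dv$, the density $|t|^{-d_H}\mu(dy)$ becomes $J_x(\delta_tv)\,dv$ in this chart. It therefore extends to a smooth positive density $\omega$ along the $r$-fibers, equal to $\mu_x$ at $(x,0,0)$. With $\kg$ as in Definition \ref{def}, write
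\[
s^{d_H}\alpha_{s*}\kg-\kg=f_s\,\omega .
\]
Thus $f_s$ is a properly supported smooth \emph{function} on $\THM$, and $f_s(x,0,0)=c\log s$.

For $t>0$, let $P_t$ be the operator with kernel $\kg|_t$, and let $T_t$ be the operator with smooth kernel $f_s(x,y,t)\,\mu(dy)$. Since $(\alpha_{s*}\kg)|_t=\kg|_{st}$, the definition of $f_s$ reads
\begin{equation}\label{difference}
T_t=(st)^{d_H}P_{st}-t^{d_H}P_t .
\end{equation}

\begin{lemma}\label{telescope}
For $s>1$ and $\varphi\in C^\infty(M)$ we have, locally uniformly on $M$,
\begin{equation}\label{sum}
P\varphi=\sum_{j\ge1}T_{s^{-j}}\varphi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{difference}, the $N$th partial sum is $P\varphi-t^{d_H}P_t\varphi$ with $t=s^{-N}$. The function $(x,t)\mapsto P_t\varphi(x)$ is obtained by applying $\kg$ to the pullback of $\varphi$ by the source map. It thus extends smoothly to $t=0$, and $t^{d_H}P_t\varphi\to0$.
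\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By \eqref{difference}, $f_{1/s}(x,x,t)=-f_s(x,x,t/s)$. Letting $t\to0$ shows that $s$ and $1/s$ give the same $c$, so we assume $s>1$.

Take a closed ball $B=\{|v|\le b\}$ in the domain of $e_x$. Let $g(v,t)$ be $f_s$ written in the chart \eqref{chart} at $x$, on the set where $0\le t\le1$ and $\delta_tv\in B$. This set corresponds to a closed subset of $r^{-1}(\{x\}\times[0,1])$, so $g$ has compact support by properness. As $g$ is also smooth, there is $C\ge b$ such that
\[
g(v,t)=0\ \text{ if }|v|>C,\qquad |g(v,t)-g(0,0)|\le C(|v|+t).
\]
For $y=e_x(v)$ with $v\in B\setminus\{0\}$, put
\[
K(y)=\sum_{j\ge1}f_s(x,y,s^{-j})=\sum_{j\ge1}g(\delta_{s^j}v,s^{-j}).
\]
The terms vanish beyond $N=\lfloor\log(C/|v|)/\log s\rfloor$. The first $N$ terms equal $g(0,0)+O(s^j|v|+s^{-j})$. These errors form two geometric series, whose sums are bounded because $s^N|v|\le C$. Hence
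\[
K(y)=N\,g(0,0)+O(1)=c\log\frac1{|v|}+O(1).
\]
The partial sums are $O(N)$, which is integrable on $B$. By \eqref{sum} and dominated convergence, $P\varphi(x)=\int K\varphi\,d\mu$ for $\varphi$ supported in $e_x(B)$. Finally, $P$ determines $K$ almost everywhere near $x$, and hence determines $c$.
\end{proof}

\begin{theorem}\label{trace}
If $P\in\Psi^m_H(M)$ and $Q\in\Psi_H^{m'}(M)$ with $m+m'\le-d_H$, then $\Res_x([P,Q])=0$ for all $x\in M$.
\end{theorem}

\begin{proof}
Increasing $m'$, we may assume $m+m'=-d_H$. Take extensions $\kg,\kg'$ of orders $m,m'$, with cocycles $F,F'$. The convolution commutator $[\kg,\kg']$ is an extension of $[P,Q]$ of order $-d_H$, because the calculus is a filtered algebra under convolution \cite{vEY}. Since $\alpha_{s*}$ is multiplicative, its cocycle is
\[
[\kg+F,\kg'+F']-[\kg,\kg']=[\kg,F']+[F,\kg'+F'].
\]
On the group $\mathcal T_HM_x$, each bracket on the right involves a compactly supported distribution $u$ and a test function $h$ times Haar measure. Nilpotent groups are unimodular, so $u*h$ and $h*u$ both take the value $\langle u,\gamma\mapsto h(\gamma^{-1})\rangle$ at the identity. Both brackets therefore vanish at $(x,0,0)$.
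\end{proof}

\section{Logarithmic kernels and symbols}

This section takes place on $\R^d$, with dilations and quasi-norm as above. We set $\hat\varphi(\xi)=\int e^{-iy\cdot\xi}\varphi(y)\,dy$. Let $d\sigma$ be the measure on $\{|\xi|=1\}$ for which $d\xi=\rho^{d_H-1}d\rho\,d\sigma$ in the polar coordinates given by $\delta_\rho$. It is the contraction of $d\xi$ with the generator of the dilations. In the Euclidean case it is the usual surface measure.

\begin{lemma}\label{symbol}
Let $K(y)=c\log(1/|y|)+O(1)$ be a measurable function near $0$. Suppose that, for all test functions $\varphi$ supported near $0$,
\begin{equation}\label{quant}
\int K\varphi\,dy=\frac1{(2\pi)^d}\int a\,\hat\varphi\,d\xi+\int R\varphi\,dy .
\end{equation}
Here $R$ and $a$ are smooth, and $a=a_{-d_H}+O(|\xi|^{-d_H-1})$ at infinity, where $a_{-d_H}$ is smooth away from $0$ and homogeneous of degree $-d_H$ (possibly zero). Then
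\[
c=\frac1{(2\pi)^d}\int_{|\xi|=1}a_{-d_H}\,d\sigma .
\]
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(\R^d)$ of integral $1$, and apply \eqref{quant} to $\varphi_\varepsilon(y)=\varepsilon^{-d_H}\varphi(\delta_{1/\varepsilon}y)$ as $\varepsilon\to0$. The left-hand side is
\[
\int K(\delta_\varepsilon y)\varphi(y)\,dy=c\log\frac1\varepsilon+O(1).
\]
On the right, the term with $R$ is bounded and $\hat\varphi_\varepsilon=\hat\varphi\circ\delta_\varepsilon$. Writing $\equiv$ for equality up to $O(1)$, we have
\begin{align*}
\int a\,\hat\varphi_\varepsilon\,d\xi
&\equiv\int_{|\xi|\ge1}a_{-d_H}\,\hat\varphi_\varepsilon\,d\xi
=\int_{|\xi|\ge\varepsilon}a_{-d_H}\,\hat\varphi\,d\xi\\
&\equiv\int_{\varepsilon\le|\xi|\le1}a_{-d_H}\,d\xi
=\log\frac1\varepsilon\int_{|\xi|=1}a_{-d_H}\,d\sigma .
\end{align*}
The first step discards an integrable part of $a$, and the second is a change of variables. The third holds because $\hat\varphi$ is rapidly decreasing and equals $1+O(|\xi|)$ near $0$. Now compare the coefficients of $\log(1/\varepsilon)$.
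\end{proof}

\section{The groupoidal residue equals the Wodzicki residue}

\begin{theorem}[{\cite[Theorem 4.3]{CY}}]\label{main}
Let $M$ be trivially filtered, let $P$ be a classical pseudodifferential operator of order $m\le-d$, and let $\kg$ be any extension of $P$ of order $-d$. For all $x\in M$ and all positive $s\ne1$,
\[
\Res_x^W(P)=\frac1{\log s}\Big(s^d\alpha_{s*}\kg-\kg\Big)\Big|_{(x,0,0)} .
\]
\end{theorem}

\begin{proof}
Take any chart $y$, translated so that $x=0$, and choose $\mu=dy$ near $x$. Write the right-hand side as $c\,dy$. The change of coordinates $y\mapsto v$ is a diffeomorphism fixing $0$, so $|v|$ and $|y|$ are comparable. Lemma \ref{key} then gives $P\varphi(0)=\int K\varphi\,dy$ with $K(y)=c\log(1/|y|)+O(1)$. By the definition of the symbol of $P$, equation \eqref{quant} holds with $a=a(0,\cdot)$. Lemma \ref{symbol} identifies $c\,dy$ with \eqref{wodzicki}.
\end{proof}

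Since the chart was arbitrary, this also proves that \eqref{wodzicki} is independent of the chart for these orders.

\section{The residues of Ponge and Dave--Haller}

Let $M$ be a Heisenberg manifold, filtered by a hyperplane bundle $H\le TM$. The weights are $(2,1,\dots,1)$ and $d_H=d+1$. In a chart, take a frame $X_1,\dots,X_d$ such that $X_2,\dots,X_d$ span $H$, and let $A(x)$ be the matrix with rows $X_j(x)$. An operator of order $m$ in the Beals--Greiner calculus \cite{BG} is given, up to a smoothing operator, by
\begin{equation}\label{bg}
P\varphi(x)=\frac1{(2\pi)^d}\int e^{ix\cdot\xi}\,p(x,A(x)\xi)\,\hat\varphi(\xi)\,d\xi ,
\end{equation}
where $p\sim\sum_kp_{m-k}$ is polyhomogeneous for these weights. The privileged coordinates at $x$ are $\psi_x(y)=(A(x)^{T})^{-1}(y-x)$. Ponge's density \cite[Lemma 3.9]{P} is
\[
c_P(x)=\frac{|\det\psi_x'|}{(2\pi)^d}\Big(\int_{|\xi|=1}p_{-d_H}(x,\xi)\,d\sigma(\xi)\Big)\,dx .
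\]

\begin{theorem}\label{ponge}
Let $M$ be a Heisenberg manifold and $m\le-d_H$. If $P\in\Psi_H^m(M)$ is a Beals--Greiner operator of order $m$, then $\Res_x(P)=c_P(x)$ for all $x\in M$.
\end{theorem}

The two calculi coincide on the model groups $\mathbb H_n\times\R^k$, on contact manifolds and on codimension one foliations \cite{CY0}. The theorem therefore contains \cite[Theorem 5.1 and Corollary 5.2]{CY}. The coincidence of the calculi serves only to make both sides defined.

\begin{proof}
Fix $x$ and use the coordinates $z=\psi_x(y)$, with $\mu=dz=|\det\psi_x'|\,dy$ near $x$. The change of coordinates $z\mapsto v$ fixes $0$, and its derivative there preserves the hyperplane where the first coordinate vanishes, which is $H_x$ in both systems. By Taylor's formula, $v_1=O(|z_1|+\|z\|^2)=O(|z|^2)$, while $v_j=O(|z|)$ for $j\ge2$. Thus $|v|=O(|z|)$, and symmetrically $|z|=O(|v|)$. So \eqref{log} holds with $z$ in place of $v$.

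For a test function $\varphi(z)$ we have $\widehat{\varphi\circ\psi_x}(\xi)=e^{-ix\cdot\xi}\,|\det A(x)|\,\hat\varphi(A(x)\xi)$. Substituting this in \eqref{bg} gives \eqref{quant} with $a=p(x,\cdot)$, and Lemma \ref{symbol} concludes the proof.
\end{proof}

Now let $M$ be any closed filtered manifold. Let $D$ be a Rockland differential operator of even filtered order $q>0$, formally selfadjoint and strictly positive on $L^2(M,\mu)$. For $P$ of order $\le-d_H$, the operator $PD^{-z}$ is of trace class when $\Re z>0$, and $\zeta_P(z)=\Tr(PD^{-z})$ continues meromorphically. Dave and Haller \cite[\S7]{DH} define
\[
\tau(P)=q\operatorname{res}_{z=0}\zeta_P(z).
\]
The proof in \cite{CY} that $\tau$ is the integral of $\Res_x$ quotes a local formula for $\tau$ from \cite[Corollary 6(d)]{DH}. We do not use that formula. We need only a weak form of Weyl's law \cite[Corollary 3]{DH}: $D$ has an orthonormal basis of smooth eigenfunctions, with eigenvalues
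\begin{equation}\label{weyl}
\lambda_n\ge\kappa\,n^{q/d_H}\qquad(n\ge1)
\end{equation}
for some $\kappa>0$.

\begin{theorem}[{\cite[Theorem 5.3]{CY}}]\label{dh}
If $M$ is closed and $P\in\Psi_H^m(M)$ with $m\le-d_H$, then $\tau(P)=\int_M\Res_x(P)$.
\end{theorem}

\begin{proof}
Put $I=\int_M\Res_x(P)$ and take $s=2$. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. We claim that, for $0<t\le1$ and each integer $k\ge0$,
\begin{equation}\label{hs}
\|(1+t^qD)^kT_t\|_2=O(t^{d_H/2}),\qquad \|(1+t^qD)^{-d_H}\|_2=O(t^{-d_H/2}).
\end{equation}
If $X$ is a section of $H^i$, then $t^iX$ is a smooth section of the Lie algebroid of $\THM$, by its construction in \cite{vEY0}. Acting in the first variable, it therefore extends to a smooth vector field on $\THM$. Hence $(1+t^qD)^kT_t$ has kernel $h(x,y,t)\mu(dy)$, with $h$ smooth and properly supported on $\THM$. Its squared Hilbert--Schmidt norm is
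\[
t^{d_H}\int_M\Big(\int_{r^{-1}(x,t)}|h|^2\,\omega\Big)d\mu(x),
\]
and the inner integral is continuous on $M\times[0,1]$. This is the first bound. By \eqref{weyl}, the square of the second norm is at most $t^{-d_H}\int_0^\infty(1+\kappa u^{q/d_H})^{-2d_H}du$, which proves the claim.

It follows from \eqref{hs} that
\[
\|(1+t^qD)T_t\|_1=O(1),\qquad \|e^{-t^qD}\|_2=O(t^{-d_H/2}),
\]
and that $P=\sum_{j\ge1}T_{2^{-j}}$ converges in Hilbert--Schmidt norm. Moreover,
\[
\Tr T_t=\int_Mf_2(x,x,t)\,d\mu(x)=I\log2+O(t).
\]
Let $0<\varepsilon\le1$. For $t\ge\varepsilon$ we use $0\le1-e^{-\varepsilon^q\lambda}\le(\varepsilon/t)^q(1+t^q\lambda)$ for $\lambda\ge0$, and for $t<\varepsilon$ the Cauchy--Schwarz inequality. This gives
\[
\Tr\big(e^{-\varepsilon^qD}T_t\big)=
\begin{cases}
I\log2+O\big(t+(\varepsilon/t)^q\big)&\text{if }t\ge\varepsilon,\\[2pt]
O\big((t/\varepsilon)^{d_H/2}\big)&\text{if }t<\varepsilon .
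\end{cases}
\]
Sum over $t=2^{-j}$. As in Lemma \ref{key}, the errors form geometric series with bounded sums, and there are $\lfloor\log(1/\varepsilon)/\log2\rfloor$ main terms. With $u=\varepsilon^q$ we obtain
\[
\Tr(Pe^{-uD})=\frac Iq\log\frac1u+O(1),\qquad 0<u\le1 .
\]
This trace decays exponentially as $u\to\infty$, because $D$ is strictly positive. So, as $z\to0$ through positive reals,
\[
\Gamma(z)\zeta_P(z)=\int_0^\infty u^{z-1}\Tr(Pe^{-uD})\,du=\frac I{qz^2}+O\Big(\frac1z\Big).
\]
The first equality is Fubini's theorem in the eigenbasis of $D$, which applies since $PD^{-z}$ is of trace class. As $z\Gamma(z)\to1$, we conclude that $qz\,\zeta_P(z)\to I$, that is, $\tau(P)=I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R.~Beals and P.~Greiner, \emph{Calculus on Heisenberg manifolds}, Ann.\ of Math.\ Studies 119, Princeton University Press, 1988.

\bibitem{CM} A.~Connes and H.~Moscovici, The local index formula in noncommutative geometry, \emph{Geom.\ Funct.\ Anal.} 5 (1995).

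\bibitem{CY} N.~Couchet and R.~Yuncken, A groupoid approach to the Wodzicki residue, arXiv:2303.15787.

\bibitem{CY0} N.~Couchet and R.~Yuncken, On polyhomogeneous symbols and the Heisenberg pseudodifferential calculus, preprint, 2022.

\bibitem{DH} S.~Dave and S.~Haller, The heat asymptotics on filtered manifolds, \emph{J.\ Geom.\ Anal.} 30 (2020); arXiv:1712.07104.

\bibitem{DS} C.~Debord and G.~Skandalis, Adiabatic groupoid, crossed product by $\R_+^*$ and pseudodifferential calculus, \emph{Adv.\ Math.} 257 (2014).

\bibitem{GS} G.~Grubb and R.~Seeley, Weakly parametric pseudodifferential operators and Atiyah--Patodi--Singer boundary problems, \emph{Invent.\ Math.} 121 (1995).

\bibitem{G} V.~Guillemin, A new proof of Weyl's formula on the asymptotic distribution of eigenvalues, \emph{Adv.\ Math.} 55 (1985).

\bibitem{McD} E.~McDonald, Connes' trace theorem and the log-polyhomogeneous calculus for Carnot manifolds, arXiv:2601.17794.

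\bibitem{Mo} O.~Mohsen, A groupoid approach to the Wodzicki residue and the Kontsevich--Vishik trace, \emph{J.\ Noncommut.\ Geom.} 20 (2026), 705--713; arXiv:2312.10415.

\bibitem{P} R.~Ponge, Noncommutative residue for Heisenberg manifolds. Applications in CR and contact geometry, \emph{J.\ Funct.\ Anal.} 252 (2007); arXiv:math/0607296.

\bibitem{vEY0} E.~van Erp and R.~Yuncken, On the tangent groupoid of a filtered manifold, \emph{Bull.\ Lond.\ Math.\ Soc.} 49 (2017); arXiv:1611.01081.

\bibitem{vEY} E.~van Erp and R.~Yuncken, A groupoid approach to pseudodifferential calculi, \emph{J.\ Reine Angew.\ Math.} 756 (2019); arXiv:1511.01041.

\bibitem{W} M.~Wodzicki, Local invariants of spectral asymmetry, \emph{Invent.\ Math.} 75 (1984).

\end{thebibliography}

\end{document}
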